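\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[A homogeneous common model for metric continua]
{On a homogeneous common model for metric continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a homogeneous Hausdorff continuum which can be mapped onto every metrizable continuum. It is a Dugundji compactum of weight $\mathfrak c$, and every homeomorphism between two of its closed zero-dimensional metrizable subsets extends to an autohomeomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Shchepin and Valov \cite{sv} proved a non-metrizable version of a theorem of Knaster and Reichbach \cite{kr} (see also \cite{sv2}): \textit{A homeomorphism between closed negligible subsets of the Cantor cube $D^\tau$, in particular between closed sets of weight $<\tau$, is always the restriction of an autohomeomorphism of $D^\tau$.} So, for uncountable $\tau$, the cube $D^\tau$ has three properties at once. It is an absolute extensor in dimension $0$ (equivalently, a Dugundji compactum \cite{ha}), it can be mapped onto every metric compactum, and all homeomorphisms between its closed metrizable subsets extend.

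We are looking for a connected space which plays the same role for continua. By a continuum we mean a connected compact Hausdorff space. The obvious candidates fail. Tychonoff cubes have only locally connected images. By Waraszkiewicz \cite{wa}, no metric continuum is a common model for metric continua, that is, can be mapped onto all of them. The \v{C}ech--Stone remainder of the half-line is such a model \cite{ae}, but it is not homogeneous \cite{fr}. Even for a single continuum there is a question of Fearnley \cite[Continuum theory, Problem 104]{pe}: is every continuum a continuous image of a homogeneous one?

Here is our main result.

\begin{thm}\label{main}
There exists a continuum $X$ of weight $\mathfrak c$ with the following properties:
\begin{itemize}
\item[(i)] $X$ is an absolute extensor for zero-dimensional compacta;
\item[(ii)] every metrizable continuum is a continuous image of $X$;
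\item[(iii)] every homeomorphism between closed zero-dimensional metrizable subsets of $X$ extends to an autohomeomorphism of $X$.
\end{itemize}
Moreover, $X$ admits open monotone maps onto all hereditarily indecomposable metric continua and onto the cones over all metric compacta.
\end{thm}

By (iii), $X$ and all its powers are homogeneous. Hence we have the following corollary.

\begin{cor}\label{image}
Every metrizable continuum, and every product of metrizable continua, is a continuous image of a homogeneous continuum.
\end{cor}

This answers Fearnley's question positively for metrizable continua, provided the homogeneous continuum is allowed to be non-metrizable. We claim nothing about metrizable preimages, or about arbitrary non-metrizable continua.

Homogeneous metric compacta are coset spaces by Effros' theorem \cite{ef}. Uspenskij \cite{us} proved that a compactum with a continuous transitive action of an $\omega$-narrow group is a Dugundji space. There are homogeneous non-metrizable continua for which Effros' theorem fails, see Bellamy--Porter \cite{bp} and Charatonik \cite{ch}. The last part of Theorem \ref{main} shows that it fails for Dugundji compacta as well.

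\begin{cor}\label{coset}
There is a homogeneous Dugundji continuum which is not a coset space of any topological group.
\end{cor}

The space $X$ is the limit of an inverse spectrum with open projections, in the sense of Haydon \cite{ha} and Shchepin \cite{sc}. The spectrum is saturated with pullbacks of certain open maps between metric compacta. This scheme and the final back-and-forth argument are of the familiar Fra\"{\i}ss\'e type, compare \cite{ab} and \cite{ku}. Saturation by itself gives no control over individual points of the limit. That control comes from Theorem \ref{move}, which is the main step of the proof.

\section{Some preliminary results}

All maps are continuous and all compacta are non-empty. Open maps are not assumed to be surjective. We write $I=[0,1]$, $\mathbb T=\mathbb R/\mathbb Z$ and $t^+=\max\{t,0\}$, and $\mathfrak C$ is the Cantor set considered as the group $\mathbb Z_2^\omega$.

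A {\em space over $A$} is a space $B$ together with a map $B\to A$, called its projection. The fibers are denoted by $B_a$. A {\em map over $A$} is a map commuting with the projections. If $T\subset A$, then a {\em $T$-section} of $B$ is a map $b:T\to B$ with $b(a)\in B_a$ for all $a\in T$. The fiber product is denoted by $A'\times_AB$, and $A'\times_AB\to A'$ is the {\em pullback} of $B\to A$ along $A'\to A$. Recall that pullbacks of open maps are open, and that a surjection between compacta is open if and only if its fibers vary continuously in the Vietoris topology.

We use Michael's zero-dimensional selection theorem \cite{mi} in the following form.
\begin{itemize}
\item[(M)] Let $p$ be an open map of a Polish space $P$ into a metric space, and let $f$ be a map of a zero-dimensional compactum into $p(P)$. Then every lifting of $f$ over a closed, possibly empty, set extends to a lifting of $f$.
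\end{itemize}
In particular, every compact subset of $p(P)$, being an image of $\mathfrak C$, is the image of a compact subset of $P$.

\begin{lem}\label{local}
Let $P$ be a Polish space, $\Lambda$ and $B$ be metric compacta, and $e:P\times\Lambda\to B$ be an open map. Then for every compactum $P_0\subset P$ there is a locally compact set $H\subset P\times[0,1)$ containing $P_0\times\{0\}$ such that the map $H\times\Lambda\to B$, $(y,w,\lambda)\mapsto e(y,\lambda)$, is open.
\end{lem}

\begin{proof}
Fix a complete metric on $P$ and use the maximum metric on products. For a compactum $Q\subset P$ and $\eta>0$ there are $\delta>0$ and a compactum $Q^*\supset Q$ in the $\eta$-neighborhood of $Q$ with this property: for each $(y,\lambda)\in Q\times\Lambda$, the image of the $\eta$-ball around $(y,\lambda)$ in $Q^*\times\Lambda$ contains the $\delta$-ball around $e(y,\lambda)$. Indeed, write $Q\times\Lambda$ as a finite union of compacta $D_j$ lying in open sets $U_j\subset P\times\Lambda$ of diameter $<\eta$. For some $\delta>0$ the closed $\delta$-neighborhood of each $e(D_j)$ lies in $e(U_j)$. By (M), it is the image of a compact subset of $U_j$. We add the projections of these subsets to $Q$.

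Let $K\subset P\times I$ be a compactum whose sections $K(w)=\{y:(y,w)\in K\}$ are non-empty and increase with $w$, and let $N\geq1$ be an integer. Using $\eta=N^{-2}$, put
$$Q_0=\varnothing,\quad Q_k=\bigl(Q_{k-1}\cup K(k/N)\bigr)^*,\quad K'=K\cup\bigcup_{k=1}^NQ_k\times[k/N,1].$$
Then $K'$ has increasing sections and lies within distance $1/N$ of $K$. If $(y,w)\in K'$ and $(k-1)/N\leq w<k/N$, then $y\in Q_{k-1}\cup K(k/N)$. So there is $\delta>0$ such that
\begin{itemize}
\item[$(*)$] for every $(y,w,\lambda)\in K'\times\Lambda$ with $w<1$, the image of the closed $1/N$-ball around this point in $K'\times\Lambda$ contains the $\delta$-ball around $e(y,\lambda)$.
\end{itemize}

Starting with $K_0=P_0\times I$, construct in this way $K_n=K_{n-1}'$ with constants $N_n$ and $\delta_n$. After the $n$-th step choose $0<\rho_n\leq1/N_n$ such that $d(e(y,\lambda),e(y',\lambda))<\delta_n/2$ whenever $y\in K_n(1)$ and $d(y,y')\leq\rho_n$. We let the numbers $N_m$ grow so fast that $\sum_{m>n}1/N_m\leq\rho_n$ for all $n\geq1$. The closure $K$ of $\bigcup_nK_n$ lies within $\rho_n$ of $K_n$ for every $n\geq 1$, so it is compact.

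Let $H=K\cap(P\times[0,1))$. If $(y,w)\in H$ and $n$ is large, then $(y,w)$ is within $\rho_n$ of a point of $K_n$ whose second coordinate is $<1$. By $(*)$, the image of the closed $2/N_n$-ball around $(y,w,\lambda)$ in $K\times\Lambda$ contains the $\delta_n/2$-ball around $e(y,\lambda)$. This proves the openness.
\end{proof}

Although the base $A$ in the next lemma may be connected, the lemma allows us to use the translations of the Cantor set.

\begin{lem}\label{labels}
Let $p:E\to A$ be an open surjection between metric compacta, $T\subset A$ be closed and $e$ be a $T$-section of $E$. Then there are a locally compact separable metric space $G$ and an open surjection $G\to A$ with the following property. For every closed $T'\subset T$ and every $T'$-section $y$ of $G$ there is an open map $g:G\to E$ over $A$ such that $g\circ y=e|T'$.
\end{lem}

\begin{proof}
The set $S=e(T)\cup p^{-1}(A\setminus T)$ is $G_\delta$ in $E$. The map $p|S$ is an open surjection, because $p(V\cap S)=(p(V)\setminus T)\cup e^{-1}(V)$ is open for open $V\subset E$. Let $P'$ be the Polish space of all maps $k:\mathfrak C\to E$ such that $p\circ k$ is constant and $k(0)\in S$.

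The evaluation $P'\times\mathfrak C\to E$ is open. Indeed, given $(k,c)$, take a partition of $\mathfrak C$ into clopen sets $D_0,\dots,D_n$ having small diameters and small images under $k$. Choose $c_j\in D_j$ with $c_0=0$. In the member containing $c$ choose a non-empty clopen set $D$ with $0\notin D$. If $z$ is close enough to $k(c)$, then the fiber of $z$ contains points $z_j$ close to $k(c_j)$ with $z_0\in S$. The map equal to $z$ on $D$ and to $z_j$ on $D_j\setminus D$ belongs to $P'$, is close to $k$, and takes the value $z$ near $c$.

Every non-empty Polish space is an open image of $P=\mathbb N^\omega$, see \cite[7.14]{kec}. So we obtain an open map $\ev:P\times\mathfrak C\to E$ such that $\ev(k,0)\in S$ and $p_0(k)=p(\ev(k,c))$ does not depend on $c$. The map $p_0:P\to A$ is an open surjection, hence $p_0(P_0)=A$ for a compactum $P_0$. Let $H$ be given by Lemma \ref{local} and let $G=H\times\mathfrak C$. The map $(k,w,c)\mapsto\ev(k,c)$ is open on $G$, and so $(k,w,c)\mapsto p_0(k)$ is an open surjection $G\to A$.

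If $y(a)=(k(a),w(a),c(a))$ is a $T'$-section, then $a\mapsto k(a)$ embeds $T'$ in $P$. Non-empty closed subsets of $P$ are retracts of $P$, so there is a map $\bar c:P\to\mathfrak C$ with $\bar c(k(a))=c(a)$ for $a\in T'$. The map $g(k,w,c)=\ev(k,c-\bar c(k))$ is open, being the composition of an autohomeomorphism of $G$ and an open map. Finally, $g(y(a))\in S\cap E_a=\{e(a)\}$.
\end{proof}

We now describe the maps from which $X$ will be built. An open surjection $\pi:B\to A$ between metric compacta is of {\em type} (H) if its fibers are hereditarily indecomposable continua, possibly degenerate. It is of {\em type} (P) if there is a closed set $P\subset C(I,B)$ of paths, each lying in a single fiber, such that:
\begin{itemize}
\item[(P1)] the evaluation $P\times I\to B$ is open;
\item[(P2)] if $T$ is a zero-dimensional metric compactum and $z,b:T\to B$ satisfy $\pi\circ z=\pi\circ b$, then $z$ and $b$ are joined by a homotopy whose tracks belong to $P$.
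\end{itemize}
Maps of these two types are called {\em elementary}. They are monotone, and if $\pi$ is elementary, then so is $\pi\times\mathrm{id}_I$.

\begin{lem}\label{charts}
Let $P$ be a set of paths in a metric compactum $B$ which is closed under taking subpaths and concatenations, with piecewise linear changes of parameter. Suppose every $x\in B$ has an open neighborhood $O$ and an open map $\kappa$ of $O$ into some space such that:
\begin{itemize}
\item[(a)] $\kappa$ is constant on every path from $P$ lying in $O$;
\item[(b)] for every $\varepsilon>0$ there is a neighborhood $V\subset O$ of $x$ such that any $x',x''\in V$ with $\kappa(x')=\kappa(x'')$ are joined by a path from $P$ of diameter $<\varepsilon$.
\end{itemize}
Then $P$ satisfies {\rm(P1)}.
\end{lem}

\begin{proof}
Fix $\gamma\in P$, $\sigma\in I$ and $\varepsilon>0$. Choose $0=\sigma_0<\dots<\sigma_n=1$, with $\sigma=\sigma_k$ for some $k$, so that each $\gamma([\sigma_{j-1},\sigma_j])$ lies in an open set $V_j$ of diameter $<\varepsilon$ as in (b). The corresponding map $\kappa_j$ takes the same value at $\gamma(\sigma_{j-1})$ and $\gamma(\sigma_j)$. Since $\kappa_j$ is open, every point close enough to one of these two points has the same value as some point in a prescribed neighborhood of the other.

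Let $z$ be close enough to $\gamma(\sigma)$. Moving from $k$ in both directions, we find points $z_0,\dots,z_n$ such that $z_k=z$, $z_{j-1},z_j\in V_j$ and $\kappa_j(z_{j-1})=\kappa_j(z_j)$. Joining them as in (b), we obtain a path $\gamma'\in P$ which is $2\varepsilon$-close to $\gamma$ and satisfies $\gamma'(\sigma)=z$.
\end{proof}

For a surjection $E\to A$ between metric compacta, the {\em cone} $\Con E$ is the compactum over $A$ obtained from $E\times I$ by collapsing each set $E_a\times\{0\}$ to a point, the vertex over $a$. The point $[e,t]$ has {\em height} $t$ and, if $t>0$, {\em label} $e$. A path in $\Con E$ is {\em radial} if it lies in one fiber and its label is locally constant wherever its height is positive. The radial paths form a closed subset of $C(I,\Con E)$. If $E\to A$ is open and $\ell:E\to I$ is a map, then the space $\{[e,t]:t\leq\ell(e)\}$ is called a {\em fan} over $A$.

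We consider $S^3$ as the group of unit quaternions and define $\nu:S^3\to I$ by $\nu(u)=(1-\operatorname{Re}u)/2$.

\begin{lem}\label{fans}
The projection of every fan, the map $\nu$, and the map of $S^3$ onto a point are of type {\rm(P)}.
\end{lem}

\begin{proof}
For a fan we use the radial paths. On the set of points of positive height the label is an open map into $E$, and it serves as $\kappa$ in Lemma \ref{charts}. It follows that the projection is open at these points. It is open at the vertices too, because they form a section, and it serves as $\kappa$ there. For (P2) we move along the rays through the vertices.

For the other two maps we use all paths lying in fibers, and $\kappa$ is the map itself. Only (P2) for $\nu$ needs a comment. On the open set where $0<\nu\circ z<1$, it follows from the fact that all maps of a zero-dimensional separable metric space into $S^2$ are homotopic. At the remaining points the homotopy is automatically continuous, since the fibers over $0$ and $1$ are points.
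\end{proof}

\section{Moving zero-dimensional sections}

We need one more family of maps of type (P). Let $A$ be a metric compactum. A {\em weighted space} over $A$ is a locally compact separable metric space $G$ with an open surjection $G\to A$ and a proper map $w:G\to[0,\infty)$ such that the interior of $w^{-1}(0)$ is projected onto $A$. Given such $G$ and $G\to A$, a function $w$ always exists, because some relatively compact open subset of $G$ is projected onto $A$.

For $\theta\in\mathbb T$ let $s_1=s_2$ and $s_3=s_4$ be the representatives in $[0,1)$ of $\theta$ and of $\theta+1/2$, respectively. Let $(G_i,w_i)$, $i=1,\dots,4$, be weighted spaces over $A$. Consider the product of $\mathbb T$ and the fiber product over $A$ of the four cones $\Con w_i^{-1}(I)$. Denote by $Z(G_1,\dots,G_4)$ the set of its points $x=(\theta,[y_1,t_1],\dots,[y_4,t_4])$ such that
\begin{gather}
t_1+t_2=s_1(1-s_1),\qquad t_3+t_4=s_3(1-s_3),\label{heights}\\
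w_i(y_i)\leq s_i\quad\text{whenever }t_i>0.\label{weights}
\end{gather}
This set is closed, because $s_i$ is continuous wherever $t_i>0$. The numbers $s_1$ and $s_3$ never vanish together, so {\em every point of $Z(G_1,\dots,G_4)$ has at least one label}.

\begin{pro}\label{core}
The projection of $Z=Z(G_1,\dots,G_4)$ onto $A$ is of type {\rm(P)}.
\end{pro}

\begin{proof}
The projection is onto, since labels of weight $0$ exist over every point of $A$. Let $P$ consist of the paths in $Z$ whose four cone coordinates are radial. We call $\{1,2\}$ and $\{3,4\}$ the two {\em pairs}.

We first check (P2). Let $z:T\to Z$ be given. By (M), there are maps $y_i^0:T\to w_i^{-1}(0)$ having the same projection to $A$ as $z$. Split the open subset of $T$ on which $t_1+t_2>0$ into disjoint open sets $T_1,T_2$ with $t_i>0$ on $T_i$. Keeping $\theta$ fixed, transfer the total height $t_1+t_2$ as follows:
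\begin{itemize}
\item on $T_1$, to the label $y_1$, then to $y_2^0$, and then to $y_1^0$;
\item on $T_2$, to the label $y_2$, and then to $y_1^0$.
\end{itemize}
This homotopy is also continuous at the points with $t_1+t_2=0$, where nothing moves. In the same way we transfer the height of the second pair to $y_3^0$. Now \eqref{weights} imposes no restriction on $\theta$, and we deform $\theta:T\to\mathbb T$ to the constant $0$, adjusting the heights by \eqref{heights}. The resulting map depends only on the $y_i^0$, which gives (P2).

Every point of $Z$ can be {\em advanced} along a path from $P$ on which $\theta$ increases. In each pair we keep the labels and the ratio of the heights until $s_i$ returns to $0$. When $s_i$ leaves $0$, we put the whole height of the pair on a label of weight $0$. After a small positive advance all inequalities \eqref{weights} are strict.

Fix $x\in Z$ and put $J=\{i:t_i(x)>0\}$. Let $O\subset Z$ be the open set where $t_i>0$ for all $i\in J$. Let $\kappa=(y_i)_{i\in J}$ map $O$ into the fiber product of the spaces $G_i$, $i\in J$. Condition (a) of Lemma \ref{charts} is clear.

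The map $\kappa$ is open. Indeed, a small advance of a point $x'\in O$ does not change $\kappa(x')$ and makes \eqref{weights} strict. After that, the labels $y_i$, $i\in J$, can be replaced by any close enough labels over a common point of $A$. The other labels can be replaced by close labels over the same point, since the maps $G_i\to A$ are open. This also shows that $Z\to A$ is open.

To check (b), let $x',x''$ be close to $x$ with $\kappa(x')=\kappa(x'')$. Advance the point whose coordinate $\theta$ is behind until these coordinates agree. This path is small: a pair meeting $J$ keeps its labels and changes its heights slightly, while in a pair missing $J$ both heights stay near $0$. Now keep $\theta$ fixed and treat each pair separately.
\begin{itemize}
\item If both indices are in $J$, change the heights linearly.
\item If exactly one index $j$ is not in $J$, then $t_j$ is small at both points. Lower $t_j$ to $0$ and raise it again with the required label.
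\item If neither index is in $J$, then the total height is small. Use the transfers from the proof of (P2).
\end{itemize}
The diameter of the resulting path tends to $0$ as $x',x''\to x$. So Lemma \ref{charts} gives (P1).
\end{proof}

A map between compacta is {\em basic} if, up to homeomorphisms of its domain and range, it is a pullback of an elementary map. Homeomorphisms are basic. A finite composition of basic maps is called {\em good}. Pullbacks of good maps are good.

In the rest of this section $A$ is a metric compactum and $T\subset A$ is a zero-dimensional compactum. Let $Y$ and $B$ be metric compacta over $A$ with $T$-sections $x$ and $b$. We write $(Y,x)\succ(B,b)$ if there are a metric compactum $W$ over $A$ and good maps $\psi:W\to Y$, $r:W\to B$ over $A$ such that
$$r\bigl(\psi^{-1}(x(a))\bigr)=\{b(a)\}\quad\text{for all }a\in T.$$
Taking fiber products shows that this relation is transitive. It holds whenever a good map $Y\to B$ over $A$ takes $x$ to $b$.

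\begin{pro}\label{cone}
Let $E\to A$ be an open surjection between metric compacta and $e$ be a $T$-section of $E$. Then there is a good map $Y\to A$, where $Y$ is a metric compactum, such that $(Y,x)\succ(\Con E,[e,1])$ for every $T$-section $x$ of $Y$.
\end{pro}

\begin{proof}
Take $G$ from Lemma \ref{labels} and make it a weighted space $(G,w)$. Let $M=\Con E$, $Z=Z(G,G,G,G)$ and $Y=Z\times S^3$. The projection $Y\to A$ is good by Proposition \ref{core} and Lemma \ref{fans}. Below, $a$ always denotes the point of $A$ over which the points in question lie.

Let $(x_0,u_0)$ be a $T$-section of $Y$. The map $u_0:T\to S^3$ is null-homotopic, so it extends to a map $\bar u:A\to S^3$. The basic map $Y\to Z\times I$, $(x,u)\mapsto(x,\nu(u\,\bar u(a)^{-1}))$, takes this section to $(x_0,0)$. Hence it suffices to show that
\begin{equation}\label{aim}
\bigl(Z\times I,(x_0,0)\bigr)\succ(M,[e,1]).
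\end{equation}

Partition $T$ into relatively clopen, possibly empty, sets $T_1,\dots,T_4$ with $t_i\circ x_0>0$ on $T_i$. By Lemma \ref{labels}, there are open maps $g_i:G\to E$ over $A$ such that $g_i(y_i(x_0(a)))=e(a)$ for $a\in T_i$. Choose functions $\chi_i:A\to I$ with disjoint cozero sets and $\chi_i=1$ on $T_i$, and put
$$\lambda(x)=\sum_{i=1}^4\chi_i(a)t_i(x),\qquad x\in Z.$$
At most one summand is positive, so $0\leq\lambda\leq1/4$. If the $i$-th summand is positive, let $g(x)=g_i(y_i(x))$. Then $g$ is continuous on the set where $\lambda>0$, and $g\circ x_0=e$.

Let $V\subset(Z\times_AM)\times I$ consist of the triples $(x,m,\zeta)$ of the following two kinds, where $t$ is the height of $m$:
\begin{itemize}
\item {\em free} points: $\zeta=0$;
\item {\em tied} points: $\lambda(x)>0$, $m=[g(x),t]$ and $\zeta=\lambda(x)t$.
\end{itemize}
A limit of tied points is tied if $\lambda>0$ at the limit, and free otherwise. So $V$ is compact.

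\begin{claim}\label{right}
The projection $V\to M$ is elementary.
\end{claim}

Let $\widetilde G_i\subset(M\times_AG)\times I$ consist of the triples $(m,y,\eta)$ such that either $\eta=0$, or $m=[g_i(y),t]$ and $\eta=\chi_i(a)t$. This is a closed set, so it is locally compact. Its projection onto $M$ is open. At the points with $\eta=0$ this follows from the openness of $M\times_AG\to M$, and at the other points from the openness of $g_i$. With the function $w(y)$, each $\widetilde G_i$ is a weighted space over $M$.

A point of $Z(\widetilde G_1,\dots,\widetilde G_4)$ consists of a point $(x,m)\in Z\times_AM$ and of numbers $\eta_i$, given for the indices $i$ with $t_i(x)>0$. Only the index with $\chi_i(a)>0$, if there is one, can have $\eta_i>0$. Therefore, sending this point to $(x,m,\sum t_i\eta_i)$ defines a continuous bijection onto $V$ over $M$. The claim now follows from Proposition \ref{core}.

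\medskip
The function $F=\lambda(x)(1+t)-2\zeta$ is continuous on $V$. It equals $\lambda(1+t)$ at free points and $\lambda(1-t)$ at tied points, so $0\leq F\leq1/2$. Let $\lambda_0>0$ be the minimum of $\lambda\circ x_0$, let $\rho=2(\lambda_0-\lambda)^+$, and put
$$W=\{(x,m,\zeta,v)\in V\times I:F(x,m,\zeta)\leq v+\rho(x)\}.$$
The fibers of $W\to V$ are the non-degenerate intervals $[(F-\rho)^+,1]$, so $W$ is homeomorphic to $V\times I$ over $V$. Since $I$ is a fan over a point, Claim \ref{right} implies that the projection $r:W\to M$ is good.

Define $c:Z\times I\to[-1,1]$ by
$$c=-1\ \text{ if }\lambda<\lambda_0/2,\qquad c=\max\{-1,\,1-(v+\rho)/\lambda\}\ \text{ if }\lambda>0.$$
The two formulas agree where both apply, so $c$ is continuous. For a given $v$,
\begin{equation}\label{fibers}
\begin{split}
&\text{a free point gives a point of $W$ if and only if $t\leq-c$,}\\
&\text{a tied point gives a point of $W$ if and only if $t\geq c$.}
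\end{split}
\end{equation}

\begin{claim}\label{left}
The projection $\psi:W\to Z\times I$ is elementary.
\end{claim}

We show that $W$ is a fan. Let $\widetilde E\subset(Z\times_AE)\times I\times I$ consist of the points $(x,e',\xi,v)$ such that either $\xi=0$, or $\xi=\lambda(x)>0$ and $e'=g(x)$. This set is compact. Its projection $(x,e',\xi,v)\mapsto(x,v)$ onto $Z\times I$ is open, because the part $\xi=0$ is a pullback of $E\to A$ and the remaining part is a section over an open set.

Put $\ell=(-c)^+$ if $\xi=0$, and $\ell=1-c^+$ if $\xi>0$. The closures of these two parts meet only where $\lambda=0$, and near this set both formulas give $1$. So $\ell$ is continuous on $\widetilde E$. We map the corresponding fan into $W$ by
$$[(x,e',\xi,v),t]\mapsto
\begin{cases}
(x,[e',t],\xi t,v)&\text{if }c\leq0,\\
(x,[g(x),t+c],\lambda(x)(t+c),v)&\text{if }c\geq0.
\end{cases}$$
The formulas agree when $c=0$, and they do not depend on $e'$ and $\xi$ when $t=0$. By \eqref{fibers}, they define a continuous bijection over $Z\times I$. Now Lemma \ref{fans} proves the claim.

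\medskip
At a point $(x_0(a),0)$, $a\in T$, we have $\rho=0$ and $c=1$. By \eqref{fibers}, the fiber of $\psi$ over this point is a single tied point with $m=[e(a),1]$. This proves \eqref{aim}.
\end{proof}

\begin{thm}\label{move}
Let $\pi:B\to A$ be an elementary map and $z,b$ be $T$-sections of $B$. Then there is a good map $\varphi:Y\to B$, where $Y$ is a metric compactum, such that $(Y,x)\succ(B,b)$ for every $x:T\to Y$ with $\varphi\circ x=z$.
\end{thm}

\begin{proof}
Suppose first that $\pi$ is of type (H). We use the decompositions of hereditarily indecomposable continua by Whitney levels, which go back to Kelley \cite{ke}. Let $\mu$ be a Whitney map, that is, a continuous function on the hyperspace of subcontinua of $B$ which vanishes on points and is strictly increasing with respect to inclusion. The subcontinua of $B_a$ containing a point $y$ form a chain, which is an arc from $\{y\}$ to $B_a$. So for each $t\in I$ exactly one of them, $L(y,t)$, satisfies
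$$\mu(L(y,t))=(1-t)\mu(B_a).$$
Since $a\mapsto B_a$ is continuous, the uniqueness shows that $L$ has a closed graph. Hence $L$ is continuous. The uniqueness also shows that $y'\in L(y,t)$ if and only if $y\in L(y',t)$. Moreover, $L(y,0)=B_a$ and $L(y,1)=\{y\}$.

Consider the compactum
$$W=\{([y,t],y')\in\Con B\times_AB:y'\in L(y,t)\}.$$
The fibers of $W\to\Con B$ are the continua $L(y,t)$, so this map is of type (H). The fiber of the map $W\to B\times I$, $([y,t],y')\mapsto(y',t)$, over $(y',t)$ is $\{[y,t]:y\in L(y',t)\}\times\{y'\}$. It varies continuously, and it is a copy of $L(y',t)$ for $t>0$ and a point for $t=0$. So this map is of type (H) too, and $W\to B$ is good. Thus $(\Con B,[b,1])\succ(B,b)$. Let $Y_0\to A$ be given by Proposition \ref{cone} for $E=B$ and $e=b$. Both projections of $Y=B\times_AY_0$ are good, so $Y$ is as required.

Suppose now that $\pi$ is of type (P). By (P2), there is a map $\gamma:T\to P$ such that the path $\gamma(a)$ goes from $z(a)$ to $b(a)$. The map $\mathbb T\to I$, $\theta\mapsto2\|\theta\|$, is open, where $\|\theta\|$ is the distance to $0$. Apply Lemma \ref{local} to the open map $P\times\mathbb T\to B$, $(k,\theta)\mapsto k(2\|\theta\|)$, and to $P_0=\gamma(T)$. We obtain a locally compact space $H\supset\gamma(T)$ and an open map $q:G=H\times\mathbb T\to B$ such that $\pi(q(k,\theta))$ does not depend on $\theta$ and
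$$q(\gamma(a),0)=z(a),\qquad q(\gamma(a),1/2)=b(a).$$

Let $G\cup\{\infty\}$ be the one-point compactification of $G$, and let $E\subset B\times(G\cup\{\infty\})$ be the union of $B\times\{\infty\}$ and $\{(q(y),y):y\in G\}$. Then $E$ is a metric compactum containing $G$ as an open subset, and $E\to B$ is an open surjection. Let $M=\Con E$ be the cone {\em over $B$}, with projection $\sigma:M\to B$. We apply Proposition \ref{cone} with the base $B$, the zero-dimensional set $z(T)$ and the section $z(a)\mapsto(\gamma(a),0)$. It gives a good map $\varphi:Y\to B$ such that $(Y,x)\succ(M,m)$ whenever $\varphi\circ x=z$, where $m(a)=[(\gamma(a),0),1]$. This relation holds over $B$, hence also over $A$.

Finally, take a function $\chi:H\to I$ with compact support and $\chi=1$ on $\gamma(T)$. The formula
$$\Phi[(k,\theta),t]=[(k,\theta+t\chi(k)/2),t],$$
extended by the identity, defines an autohomeomorphism of $M$ over $A$. The map $\sigma\circ\Phi:M\to B$ is basic by Lemma \ref{fans}, it is a map over $A$, and it takes $m$ to $b$. So $(M,m)\succ(B,b)$.
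\end{proof}

\section{Extending homeomorphisms}

All compacta in this section have weight $\leq\mathfrak c$. A map $B\to A$ is {\em simple} if it is the projection of a fiber product of at most $\mathfrak c$ basic maps $B_i\to A$. It is {\em regular} if it is the projection $B_\eta\to B_0$ of a continuous inverse spectrum $\{B_\xi:\xi\leq\eta\}$, where $\eta<\omega_1$ and all maps $B_{\xi+1}\to B_\xi$ are simple. Regular maps are open monotone surjections. They are preserved by pullbacks and by compositions of countable transfinite length.

If $C_i\to B_i$ are at most $\mathfrak c$ good maps over $A$, then the induced map between the fiber products over $A$ is regular. Indeed, if all these maps are basic, it is the fiber product of their pullbacks, so it is simple. In general it is a composition of length $\omega$ of such maps.

\begin{lem}\label{simple}
Let $\pi:B\to A$ be a simple map, $T\subset A$ be a zero-dimensional metrizable compactum and $z,b$ be $T$-sections of $B$. Then there is a regular map $\varphi:Y\to B$ with the following property. For every $x:T\to Y$ with $\varphi\circ x=z$ there are regular maps $\psi:W\to Y$ and $r:W\to B$ such that $\pi\circ r=\pi\circ\varphi\circ\psi$ and $r(\psi^{-1}(x(a)))=\{b(a)\}$ for all $a\in T$.
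\end{lem}

\begin{proof}
Let first $\pi$ be the pullback of an elementary map $\pi':B'\to A'$ along $f:A\to A'$. An embedding $T\to I$ extends to a map $A\to I$. So, replacing $\pi'$ by $\pi'\times\mathrm{id}_I$, we may assume that $f|T$ is injective. Then the $T$-sections of a pullback along $f$ correspond to the $f(T)$-sections of the original space. Applying Theorem \ref{move} to $\pi'$ and pulling everything back along $f$, we obtain good maps $\varphi,\psi,r$. In the general case we do this for each basic factor of $\pi$ and take the fiber products over $A$.
\end{proof}

Up to homeomorphism there are $\mathfrak c$ elementary maps, and a compactum $A$ of weight $\leq\mathfrak c$ has at most $\mathfrak c$ maps into a given metric compactum. So, up to homeomorphism over $A$, there are at most $\mathfrak c$ basic maps with range $A$. We define a continuous inverse spectrum $\{X_\alpha,p^\beta_\alpha:\alpha\leq\beta<\omega_1\}$ of compacta of weight $\leq\mathfrak c$ as follows:
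\begin{itemize}
\item $X_0$ is a point;
\item $X_{\alpha+1}$ is the fiber product over $X_\alpha$ of $\mathfrak c$ copies of each basic map with range $X_\alpha$.
\end{itemize}
Let $X$ be its limit and $p_\alpha:X\to X_\alpha$ be the limit projections. All maps $p^\beta_\alpha$ are regular. For a map $x:T\to X$ we write $x_\alpha=p_\alpha\circ x$.

\begin{pro}\label{lift}
Let $f:X_\alpha\to A$ and $\pi:B\to A$ be regular maps.
\begin{itemize}
\item[(a)] There are $\beta\in[\alpha,\omega_1)$ and a regular map $g:X_\beta\to B$ with $\pi\circ g=f\circ p^\beta_\alpha$.
\item[(b)] Let $T$ be a zero-dimensional metric compactum, and let $x:T\to X$ and $b:T\to B$ be maps such that $x_\alpha$ is injective and $\pi\circ b=f\circ x_\alpha$. Then in {\rm(a)} we can also have $g\circ x_\beta=b$.
\end{itemize}
\end{pro}

\begin{proof}
The projection $X_\alpha\times_AB\to B$ is regular. So, passing to the pullback of $\pi$, we may assume that $A=X_\alpha$ and $f$ is the identity.

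\begin{claim}\label{reduce}
If one of the statements (a), (b) holds for simple maps $\pi$, then it holds for all regular maps $\pi$.
\end{claim}

Let $\{B_\xi:\xi\leq\eta\}$ be a spectrum defining $\pi$. We construct a continuous non-decreasing sequence of countable ordinals $\alpha_\xi$ and maps $g_\xi:X_{\alpha_\xi}\to B_\xi$ commuting with the projections. We start with $\alpha_0=\alpha$ and the identity, and we take limits at limit steps. At a successor step the projection $X_{\alpha_\xi}\times_{B_\xi}B_{\xi+1}\to X_{\alpha_\xi}$ is simple, so there is a regular map
$$k_\xi:X_{\alpha_{\xi+1}}\to X_{\alpha_\xi}\times_{B_\xi}B_{\xi+1}$$
over $X_{\alpha_\xi}$. Let $g_{\xi+1}$ be its second coordinate. In case (b) we also require $k_\xi\circ x_{\alpha_{\xi+1}}=(x_{\alpha_\xi},b_{\xi+1})$, where $b_\xi$ is the projection of $b$ to $B_\xi$.

The spaces $X_{\alpha_\xi}\times_{B_\xi}B$ form a continuous spectrum beginning with $B$ and ending with $X_{\alpha_\eta}$. Its short projections are pullbacks of the maps $k_\xi$, and their composition is $g_\eta$. So $g_\eta$ is regular, and the claim is proved.

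\medskip
If $\pi$ is simple, then $B$ is a subproduct of the fiber product $X_{\alpha+1}$, and the projection $X_{\alpha+1}\to B$ is simple. By Claim \ref{reduce}, this proves (a).

It remains to prove (b) for a simple map $\pi$. Identify $T$ with $x_\alpha(T)$. Take $g_1:X_{\beta_1}\to B$ from (a), put $z=g_1\circ x_{\beta_1}$, and let $\varphi:Y\to B$ be given by Lemma \ref{simple} for $z$ and $b$. By (a), there is a regular map $g_2:X_{\beta_2}\to Y$ with $\varphi\circ g_2=g_1\circ p^{\beta_2}_{\beta_1}$. For the map $g_2\circ x_{\beta_2}$, Lemma \ref{simple} provides $\psi:W\to Y$ and $r:W\to B$. Using (a) once more, we find a regular map $g_3:X_\beta\to W$ with $\psi\circ g_3=g_2\circ p^\beta_{\beta_2}$. Then $g=r\circ g_3$ is regular, $\pi\circ g=p^\beta_\alpha$ and $g\circ x_\beta=b$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
All projections $p_\alpha$ are open monotone surjections, so $X$ is a continuum. If $K$ is a hereditarily indecomposable metric continuum or the cone over a metric compactum, then the map of $K$ onto a point is elementary. Hence $K^{\mathfrak c}$ is a factor of $X_1$, and $K$ is an open monotone image of $X$. Taking $K=I$ shows that the weight of $X$ is exactly $\mathfrak c$.

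By a theorem of Ma\'ckowiak and Tymchatyn \cite[(19.3)]{mt} (see also \cite{hmp}), every metric continuum is a continuous image of a hereditarily indecomposable metric continuum. This gives (ii).

Elementary maps have the property of extension of liftings stated in (M). This property is preserved by pullbacks, fiber products and transfinite compositions. For the map $p_0$ it is exactly (i).

To prove (iii), let $T$ be a zero-dimensional metric compactum and $x,y:T\to X$ be embeddings. We need an autohomeomorphism $h$ of $X$ with $h\circ x=y$. Since $T$ has a countable base, there is $\alpha_*<\omega_1$ such that $x_\alpha$ and $y_\alpha$ are injective for all $\alpha\geq\alpha_*$.

\begin{claim}\label{step}
Let $h_\delta$ be an autohomeomorphism of $X_\delta$ with $h_\delta\circ x_\delta=y_\delta$. Then there are $\gamma\in(\delta,\omega_1)$ and an autohomeomorphism $h_\gamma$ of $X_\gamma$ such that $p^\gamma_\delta\circ h_\gamma=h_\delta\circ p^\gamma_\delta$ and $h_\gamma\circ x_\gamma=y_\gamma$.
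\end{claim}

Let $\alpha_0=\delta$, $\alpha_1=\max\{\delta,\alpha_*\}+1$ and $f_0=h_\delta\circ p^{\alpha_1}_\delta$. We construct countable ordinals $\alpha_1\leq\alpha_2\leq\dots$ and regular maps $f_n:X_{\alpha_{n+1}}\to X_{\alpha_n}$ such that:
\begin{itemize}
\item $f_n\circ f_{n+1}=p^{\alpha_{n+2}}_{\alpha_n}$;
\item $f_n\circ x_{\alpha_{n+1}}=y_{\alpha_n}$ for even $n$;
\item $f_n\circ y_{\alpha_{n+1}}=x_{\alpha_n}$ for odd $n$.
\end{itemize}
If $n$ is even, $f_{n+1}$ is given by Proposition \ref{lift}(b), applied to $f=p^{\alpha_{n+1}}_{\alpha_n}$, $\pi=f_n$, the embedding $y$ and $b=x_{\alpha_{n+1}}$. If $n$ is odd, we interchange $x$ and $y$.

Let $\gamma=\sup_n\alpha_n$. Since
$$p^{\alpha_{n+2}}_{\alpha_n}\circ f_{n+2}=f_n\circ f_{n+1}\circ f_{n+2}=f_n\circ p^{\alpha_{n+3}}_{\alpha_{n+1}},$$
the maps $f_n$ with even $n$ induce a map $h_\gamma:X_\gamma\to X_\gamma$. The maps with odd $n$ induce its inverse, and $h_\gamma$ has the required properties.

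\medskip
We start with the identity of $X_0$, apply Claim \ref{step} at successor steps, and take limits at limit steps. This yields compatible autohomeomorphisms $h_\delta$ with $h_\delta\circ x_\delta=y_\delta$ for a closed unbounded set of ordinals $\delta<\omega_1$. Their limit is the required homeomorphism $h$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{coset}$]
We follow an argument of Wardle \cite{war}. A continuum has the {\em property of Kelley} if for every subcontinuum $L$, every $x\in L$ and every Vietoris neighborhood $\mathcal U$ of $L$, each point close enough to $x$ lies in a continuum from $\mathcal U$. If $X$ were a coset space, it would have this property: one uses the translates of $L$ by elements close to the identity. Taking preimages of subcontinua shows that the property passes to open monotone images.

But the cone over $E=[-1,0]\cup\{1/n:n\geq1\}$ does not have the property of Kelley. Indeed, let $L=[-1,0]\times\{1\}$. The points $[1/n,1]$ converge to a point of $L$. A continuum which contains $[1/n,1]$ and misses the vertex lies in the ray with label $1/n$, so it is not close to $L$. This contradicts the last statement of Theorem \ref{main}.
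\end{proof}

\end{document}
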